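\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{subclaim}[theorem]{Subclaim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{exc}}

\begin{document}
\title{Vertex degree sums for tight Hamilton cycles in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a 3-uniform hypergraph of large order $n$ with no isolated vertex, and let $\sigma_2(H)$ be the smallest degree sum of two vertices lying in a common edge. Wang and Zhang proved that if $3\mid n$ and $\sigma_2(H)>(3/5+\gamma)n^2$, then $H$ has a perfect matching unless more than $n/3$ of its vertices are pairwise nonadjacent. They conjectured an exact bound of the form $\frac{128}{225}n^2+O(n)$. We prove that, with the same exception, their conjectured bound forces a tight Hamilton path. For every large $n$ we also determine the exact bound that forces a tight Hamilton cycle; it is again $\frac{128}{225}n^2+O(n)$. More generally, we find the threshold for hypergraphs of independence number at most $\alpha$, exactly when $(1/6+\gamma)n\le\alpha\le n/3$ and asymptotically for smaller $\alpha\ge2$.
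\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of triples of vertices, called edges. The \emph{degree} $\deg(v)$ counts the edges containing $v$. Two vertices are \emph{adjacent} if they lie in a common edge, and $\sigma_2(H)$ is the minimum of $\deg(u)+\deg(v)$ over adjacent $u,v$. A set of pairwise nonadjacent vertices is \emph{independent}, and $\alpha(H)$ is the largest size of such a set. A \emph{tight path} (\emph{tight cycle}) is a linear (cyclic) sequence of distinct vertices in which every three consecutive vertices form an edge. It is \emph{Hamilton} if it uses every vertex. Suppose that $H$ has order $n$. If $3\mid n$, a tight Hamilton path contains a \emph{perfect matching}, that is, a partition of $V(H)$ into edges. Both a perfect matching and a tight Hamilton cycle require $\alpha(H)\le n/3$.

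The minimum vertex degree that forces a perfect matching in a large 3-graph was found by K\"uhn, Osthus and Treglown \cite{KOT} and by Khan \cite{Khan}; it is $(5/9+o(1))\binom n2$. Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS} showed that asymptotically the same degree forces a tight Hamilton cycle. For degree sums, the first exact result on perfect matchings is due to Zhang, Zhao and Lu.

\begin{theorem}[\cite{ZZL}]\label{t:ZZL}
Let $n\in3\mathbb Z$ be large. Every $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma_2(H)>\frac23n^2-\frac83n+2$ has a perfect matching.
\end{theorem}

This has been extended to smaller matchings \cite{ZZL2} and to rainbow matchings \cite{LLWZ,LLLZ}. The extremal 3-graph $H^2_{n,n/3}$ consists of all triples that meet a fixed set of $n/3+1$ vertices at most once. Thus $H$ is a subgraph of $H^2_{n,n/3}$ exactly when $\alpha(H)>n/3$. Zhang and Lu \cite{ZL} conjectured that this remains the only obstruction when $\sigma_2(H)>2\big(\binom{n-1}2-\binom{2n/3}2\big)\sim\frac59n^2$. Wang and Zhang disproved the conjecture, but confirmed its conclusion for a larger bound.

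\begin{theorem}[\cite{WZ}]\label{t:WZ}
Let $\gamma>0$ and let $n\in3\mathbb Z$ be large. A $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma_2(H)>(3/5+\gamma)n^2$ has a perfect matching if and only if $\alpha(H)\le n/3$.
\end{theorem}

Their counterexamples are as follows. Let $K_{n,r,t}$ have vertex classes $R,S,T$ of sizes $r$, $n-r-t$, $t$, and all edges of the types $RTT$, $SST$, $STT$ and $TTT$. (This is $H^{1,2}_{n,x,y}$ of \cite{WZ}, with $r=x$ and $t=2x+y$.) For $3\mid n$ put
\[
p(n)=\max\{\sigma_2(K_{n,r,2r+y}): r,y\ge0,\ r+y\le n/3-1\}.
\]
These 3-graphs have no perfect matching. Wang and Zhang showed that the maximum is attained at $r=n/5+O(1)$ and that $p(n)=\frac{128}{225}n^2+O(n)$.

\begin{conjecture}[\cite{WZ}]\label{conj}
Theorem \ref{t:WZ} holds with $p(n)$ in place of $(3/5+\gamma)n^2$.
\end{conjecture}

We strengthen the conclusion of Theorem \ref{t:WZ} from a matching to a tight Hamilton path or cycle, and in each case we lower the bound to its exact value. For paths this value is $p(n)$, so Conjecture \ref{conj} follows.

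\begin{theorem}\label{t:path}
Let $n\in3\mathbb Z$ be sufficiently large. A $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma_2(H)>p(n)$ has a tight Hamilton path if and only if $\alpha(H)\le n/3$.
\end{theorem}

For cycles, the extremal examples may have a few edges inside $S$. Define
\[
f(r,t)=\binom t2+\binom{n-r-1}2+r(t-1),\qquad g(r,t)=\binom{n-r-1}2-\binom{n-r-t-1}2 .
\]
In $K_{n,r,t}$, these are the degree sum of an $RT$ pair and the degree of a vertex of $S$. Let $t_r=r+\lfloor (n+1)/3\rfloor$, $s_r=n-r-t_r$ and
\[
c_r=\begin{cases}
0&\text{if } n\equiv2\pmod 3,\\
1&\text{if } n\equiv0\pmod 3,\\
3&\text{if } n\equiv1\text{ and } s_r\not\equiv1\pmod 3,\\
4&\text{if } n\equiv1\text{ and } s_r\equiv1\pmod 3.
\end{cases}
\]
For an integer $2\le\alpha\le n/3$ put
\[
h(n,\alpha)=\max_{1\le r\le\min\{\alpha-1,\,n/4\}}\min\{f(r,t_r),\ 2g(r,t_r)+c_r\},\qquad h(n)=h(n,\lfloor n/3\rfloor).
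\]
Then $h(n)=\frac{128}{225}n^2+O(n)$. For example, $h(n)=\frac{128}{225}n^2-\frac53n+1$ for large $n$ divisible by $15$. Our main result needs no divisibility assumption.

\begin{theorem}\label{t:cycle}
Let $n$ be sufficiently large. A $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma_2(H)>h(n)$ has a tight Hamilton cycle if and only if $\alpha(H)\le n/3$.
\end{theorem}

Theorem \ref{t:cycle} is the case $\alpha=\lfloor n/3\rfloor$, $\gamma=1/100$ of the next theorem. The theorem after it gives sharpness.

\begin{theorem}\label{t:general}
For every $\gamma>0$ there is $n_0$ such that the following holds for $n\ge n_0$ and $2\le\alpha\le n/3$. If $H$ is a $3$-graph of order $n$ with no isolated vertex, $\alpha(H)\le\alpha$ and $\sigma_2(H)>\max\{h(n,\alpha),(5/9+\gamma)n^2\}$, then $H$ has a tight Hamilton cycle.
\end{theorem}

\begin{theorem}\label{t:sharp}
For large $n$ and $2\le\alpha\le n/3$ there is a $3$-graph $H$ of order $n$ with no isolated vertex and no tight Hamilton cycle such that $\alpha(H)\le\alpha$ and $\sigma_2(H)=h(n,\alpha)$.
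\end{theorem}

Writing $\alpha=zn$, the threshold is therefore asymptotic to
\[
\tfrac59n^2\quad(z\le\tfrac16),\qquad
\big(\tfrac59-\tfrac z3+2z^2\big)n^2\quad(\tfrac16\le z\le\tfrac15),\qquad
\tfrac{128}{225}n^2\quad(\tfrac15\le z\le\tfrac13).
\]
It equals $h(n,\alpha)$ when $z$ exceeds $1/6$ by a fixed amount. For smaller $\alpha$ we determine it only asymptotically, and the constant is the one proposed by Zhang and Lu.

Section 2 proves Theorem \ref{t:sharp}. Section 3 reduces Theorems \ref{t:path} and \ref{t:general} to three lemmas and collects our tools, the main one being a theorem of Lang and Sanhueza-Matamala \cite{LS}. Section 4 contains an absorption argument, and Sections 5--7 prove the three lemmas.

\medskip\noindent{\bf Notation.}
All paths and cycles in 3-graphs are tight. A \emph{$j$-forest} is a union of vertex-disjoint paths with $j$ edges in total. The \emph{link} of $v$ is the graph on $V(H)$ formed by the pairs $yz$ with $vyz\in E(H)$. The \emph{neighbors of a pair} $uv$ are the vertices that complete it to an edge. For a set $X$, let $N(X)$ be the set of vertices adjacent to some vertex of $X$. In a 3-graph of order $n$ we write $d(v)=2\deg(v)/n^2$. The weight of a set is the sum of the weights of its elements. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

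\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

The constants $c_r$ come from the following extremal problem.

\begin{lemma}\label{l:forest}
Let $j\in\{1,2,3\}$ and let $s$ be large, with $s$ even if $j=2$ and odd if $j=3$. Among $3$-graphs $G$ of order $s$ with no $j$-forest, the maximum of $\min_{u\ne v}(\deg(u)+\deg(v))$ is $0$ if $j=1$ and $1$ if $j=2$. If $j=3$, it is $4$ when $s\equiv1\pmod3$ and $3$ otherwise.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. For $j=2$, any two edges meet in exactly one vertex. If the minimum is positive, there are more than seven edges. Then some vertex lies in four edges, and hence in all edges. Its link is a matching on the other $s-1$ vertices. As $s-1$ is odd, the minimum is at most $1$, and a maximum matching attains this value.

Let $j=3$. The edges of a forest through a given vertex form a path in its link. If $s\equiv1\pmod 3$, let all edges contain one vertex whose link consists of $(s-1)/3$ disjoint triangles. This has no 3-forest and gives the value $4$. For any odd $s$, take vertices $c,c',v$ and a partition $M$ of the other vertices into pairs. Use the edge $cc'v$ and all edges $\{c\}\cup e$, $\{c'\}\cup e$ with $e\in M$. Each of $c,c'$ lies in at most one edge of any forest, and the value is $3$.

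Now suppose that $G$ has no 3-forest and that every two degrees sum to at least $4$. Then at most one vertex has degree less than $2$. No link has a path with three edges, so each component of a link is a star or a triangle.

Every pair has at most four neighbors. Indeed, if $uv$ had five, one of them would lie in an edge $e\not\supseteq\{u,v\}$. By the structure of the links of $u$ and $v$, the edge $e$ avoids both. Two neighbors $y,y'$ of $uv$ lie outside $e$, and then $yuvy'$ and $e$ form a 3-forest.

Let $C$ be the set of vertices of degree at least $100$. Some six vertices meet every edge, so $C\ne\emptyset$. Each vertex of $C$ lies in an edge avoiding any eight other given vertices, so $|C|\le2$.

Suppose that $C=\{c,c'\}$. Then every edge meets $C$, and outside $C$ the links of $c$ and $c'$ are matchings $M$ and $M'$. All but six vertices have degree at most $2$, so every vertex has degree at least $2$. Since $s$ is odd, there are $v,v'\notin C$ missed by $M$ and $M'$ respectively. It follows that $cc'v$ and $cc'v'$ are edges and that $vy\in M'$ for some $y$. Now $yvcv'$ is a path in the link of $c'$, a contradiction.

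Hence $C=\{c\}$. The 3-graph $G-c$ has no two disjoint edges, so it has at most $300$ edges. Thus all but boundedly many vertices have degree between $2$ and $4$ in the link of $c$, and this link has a two-edge path avoiding any given triple. Therefore $G-c$ has no edge. The degree condition now forces the link of $c$ to consist of triangles covering $V(G)\setminus\{c\}$. So $s\equiv1\pmod3$ and the minimum is $4$.
\end{proof}

Put $j_0=n+2-3\lfloor(n+1)/3\rfloor$. For $n\equiv2,0,1\pmod 3$ we have $j_0=1,2,3$ respectively, and $s_r$ has the parity required in Lemma \ref{l:forest}. The maximum in that lemma for $(j,s)=(j_0,s_r)$ is $c_r$.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Choose $r$ attaining $h(n,\alpha)$. Obtain $H$ from $K_{n,r,t_r}$ by placing in $S$ an extremal 3-graph from Lemma \ref{l:forest} with no $j_0$-forest. Then $\alpha(H)=r+1\le\alpha$. The smallest degree sum is attained by an $RT$ pair or an $SS$ pair, so $\sigma_2(H)=h(n,\alpha)$.

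Give the vertices of $R,S,T$ the weights $-4,-1,2$. Triples of types $RTT$ and $SST$ have weight $0$, while those of types $SSS$, $STT$, $TTT$ have weights $-3,3,6$. The total weight of the vertices is $3(|T|-|R|)-n=2-j_0$. So the edge weights of a Hamilton cycle would sum to $6-3j_0$. Such a cycle passes between $R$ and $S$ at least twice, and each passage uses an edge of type $STT$. Hence it has at least $j_0$ edges inside $S$. These contain a $j_0$-forest, a contradiction.
\end{proof}

Forests inside one class play a similar role in Liu's work \cite{Liu} on spectral conditions for Hamilton cycles.

\section{Outline of the proofs of Theorems \ref{t:path} and \ref{t:general} and preliminaries}

We prove the two theorems together, with constants $1/n\ll\eps\ll\gamma\ll1$. In the \emph{cycle case}, $H$ is as in Theorem \ref{t:general}. In the \emph{path case}, $H$ is as in Theorem \ref{t:path} with $\alpha(H)\le\alpha:=n/3$, and we redefine $t_r=r+n/3-1$, $s_r=n-r-t_r$, $j_0=1$ and $c_r=0$. In both cases
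\begin{equation}\label{e:hyp}
\sigma_2(H)>\min\{f(r,t_r),\ 2g(r,t_r)+c_r\}\qquad\text{for }1\le r\le\min\{\alpha-1,n/4\}.
\end{equation}
The two terms on the right equal $\frac12\phi(r/n)n^2+O(n)$ and $\frac12\psi(r/n)n^2+O(n)$, where
\begin{align*}
\phi(z)&=(\tfrac13+z)^2+(1-z)^2+2z(\tfrac13+z)=\tfrac{10}9-\tfrac23z+4z^2,\\
\psi(z)&=2(1-z)^2-\tfrac89(1-3z)^2=\tfrac{10}9+\tfrac43z-6z^2.
\end{align*}
Note that $\phi\le\psi$ on $[0,1/5]$, that $\phi(1/6)=10/9$, and that $\phi(1/5)=\psi(1/5)=256/225$. Put $\sigma=2\sigma_2(H)/n^2$ and $x=\min\{\alpha/n,1/5\}$. Then
\begin{equation}\label{e:sigma}
\sigma\ge10/9+2\gamma\qquad\text{and}\qquad\sigma\ge\phi(x)-O(1/n).
\end{equation}
Define
\[
W=\{v:d(v)<\sigma/2\},\quad V_1=\{v:d(v)\le(\tfrac13+x)^2+\eps\},\quad V_2=\{v:d(v)\le(1-x)^2+\eps\}.
\]
The set $W$ is independent, so $|W|\le\alpha$. Call $H$ \emph{extremal} if $x\ge1/6$, $|V_1|\ge(x-\eps)n$ and $|V_2|\ge(2/3-x-\eps)n$. Both theorems follow from the next three lemmas.

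\begin{lemma}\label{l:large}
If $|W|\ge(1/3-\eps)n$, then $H$ has a Hamilton cycle.
\end{lemma}

\begin{lemma}\label{l:ext}
If $H$ is extremal, then it has a Hamilton cycle in the cycle case and a Hamilton path in the path case.
\end{lemma}

\begin{lemma}\label{l:non}
If $|W|<(1/3-\eps)n$ and $H$ is not extremal, then $H$ has a Hamilton cycle.
\end{lemma}

In Lemmas \ref{l:large} and \ref{l:ext}, nearly all of the cycle consists of stretches in which every third vertex lies in a prescribed class. We construct such stretches in Section \ref{s:abs}. For Lemma \ref{l:non}, the main task is to find a perfect fractional matching inside a single tight component, although edges outside that component also contribute to the degrees.

The following fact is proved by applying Jensen's inequality once for each coordinate.

\begin{fact}\label{f:blow}
Let $E\subseteq X_1\times\dots\times X_k$ have density $\delta$. Choose $\ell$ elements of each $X_i$, all uniformly and independently. With probability at least $\delta^{\ell^k}$, all $\ell^k$ tuples formed from them lie in $E$.
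\end{fact}

We call this \emph{blowing up}, and we call the $\ell$ elements \emph{copies} of the $i$th coordinate. Our sets $X_i$ have linear size, so we may require all the copies to be distinct.

A \emph{fractional matching} assigns nonnegative values to the edges so that the sum at each vertex is at most $1$. Its size is the sum of all the values, and it is \emph{perfect} if the sum at each vertex equals $1$. As in \cite{AFHRRS}, we study fractional matchings through duality, here in the form of Farkas' lemma.

\begin{fact}\label{f:farkas}
If a $3$-graph $F$ has no perfect fractional matching, then there is $w:V(F)\to\mathbb R$ with $w(V(F))<0$ and $w(e)\ge0$ for every edge $e$.
\end{fact}

The next lemma is a standard consequence of weak regularity.

\begin{lemma}\label{l:cover}
For every $\zeta>0$ there is $L$ such that every $3$-graph $F$ of large order $n$ has a subgraph $F'$, obtained by deleting at most $\zeta n^3$ edges, with the following property. If $F'$ has a fractional matching of size $\nu$, then $F$ has at most $L$ disjoint paths covering at least $3\nu-\zeta n$ vertices.
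\end{lemma}

\begin{proof}
Let $\xi\ll\zeta$. The weak regularity lemma \cite{Chung} partitions all but $\xi n$ vertices into $k$ clusters of equal size $\ell$, with $1/\xi\le k\le k_0(\xi)$, so that all but $\xi k^3$ triples of clusters are regular. Here a triple is regular if any subsets of size at least $\xi\ell$ of its clusters span a density within $\xi$ of its own. Let $F'$ consist of the edges in regular triples of density at least $\zeta$.

A fractional matching of $F'$ gives values $\nu_\tau\ge0$ on these triples $\tau$, with total $\nu$ and with sum at most $\ell$ at each cluster. Passing to a basic optimal solution of this linear program, we may assume that the total is at least $\nu$ and that at most $k$ values are nonzero. For each $\tau$ reserve $\lfloor\nu_\tau\rfloor$ vertices in each of its clusters, all these sets being disjoint.

While the three sets for $\tau$ have size at least $\xi\ell$, they span density at least $\zeta/2$. Repeatedly delete the edges through any pair with fewer than $\zeta\xi\ell/8$ neighbors there. Some edges survive, and among them we greedily find a path with $\lfloor\zeta\xi\ell/8\rfloor$ vertices in each set. Remove its vertices, restore the other deleted edges and repeat. We obtain boundedly many paths, which cover at least $3\nu-3k(\xi\ell+1)$ vertices.
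\end{proof}

A 3-graph is \emph{tightly connected} if it has no isolated vertex and any two edges are joined by a sequence of edges in which consecutive members share two vertices. A \emph{tight component} is an edge-maximal tightly connected subgraph. A \emph{closed walk} of order $\ell$ is a cyclic sequence of $\ell$ vertices, repetitions allowed, in which every three consecutive vertices form an edge. We use the following special case of the General Hypergraph Bandwidth Theorem in \cite[Section 3]{LS}.

\begin{theorem}[Lang and Sanhueza-Matamala \cite{LS}]\label{t:LS}
For every $k\ge6$ there is $n_0$ such that the following holds. Let $\mathcal P$ be a family of $k$-vertex $3$-graphs, and let each $G\in\mathcal P$ be assigned a subgraph $F(G)$ such that
\begin{itemize}
\item[(F1)] $F(G)$ is a tight component containing all $k$ vertices;
\item[(F2)] $F(G)$ has a perfect fractional matching;
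\item[(F3)] $F(G)$ has a closed walk of order $1\bmod3$;
\item[(F4)] $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\mathcal P$ arise by deleting distinct vertices from one $(k+1)$-vertex $3$-graph.
\end{itemize}
Let $H$ have order $n\ge n_0$, and suppose that every six vertices lie in at least $(1-k^{-2})\binom{n-6}{k-6}$ sets of size $k$ that induce a member of $\mathcal P$. Then $H$ has a Hamilton cycle.
\end{theorem}

\section{An absorbing argument for two vertex classes}\label{s:abs}

An \emph{$(A,B)$-graph} is a 3-graph $J$ on $A\cup B$ whose edges all have type $ABB$. For $a\in A$ and $b\in B$, let $\lambda(ab)$ be the proportion of $c\in B$ for which $abc$ is not an edge. The pair $ab$ is \emph{rich} if $\lambda(ab)\le0.49$. For a vertex $v$, let $\lambda(v)$ be the average of $\lambda(vy)$ over $y$ in the opposite class. Call $v$ \emph{strong} if $\lambda(v)\le0.24$. We say that $J$ is \emph{dense} if it has no isolated vertex and
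\[
\lambda(a)+\lambda(b)\le0.45\qquad\text{whenever $a\in A$ and $b\in B$ are adjacent in $J$.}
\]
A dense $(A,B)$-graph has the following properties.
\begin{itemize}
\item[(D1)] Each vertex $v$ has $\lambda(v)\le0.45$, and it forms rich pairs with a proportion at least $1-\lambda(v)/0.49$ of the opposite class.
\item[(D2)] Fix $v$, and choose $y$ in the opposite class and $z\in B$ at random. With probability at least $1-\lambda(v)/0.49$, the pair $vy$ is rich and $vyz$ is an edge. This bound exceeds $0.51$ if $v$ is strong.
\item[(D3)] At least $1\%$ of the vertices in each class are strong.
\end{itemize}
For (D1) and (D2), note that for fixed $y$ the failure probability is at most $\lambda(vy)/0.49$. If (D3) failed for one class, the average of $\lambda$ over it would exceed $0.23$. Every vertex $v$ of the other class is adjacent to at least $55\%$ of this class, so $\lambda(v)<0.21$. But $\lambda$ has the same average over both classes.

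A \emph{block} is a sequence of at least four distinct vertices whose first two and last two vertices form rich pairs. Its other vertices may lie outside $A\cup B$, and it need not be a path. Let $\mathcal Q$ be a family of disjoint blocks. An \emph{arrangement} is a cyclic ordering of $A\cup B\cup V(\mathcal Q)$ in which every block appears as an interval, in either direction. A triple of consecutive vertices is \emph{free} if it is not a consecutive triple of a block.

\begin{lemma}\label{l:ABB}
There is $\eps_0>0$ such that the following holds for large $m$. Let $J$ be a dense $(A,B)$-graph with $|A|=m\le|B|\le3m$. Let $\mathcal Q$ be a family of disjoint blocks that together use at most $\eps_0m$ vertices of $A\cup B$. If in some arrangement all free triples have type $ABB$, then in some arrangement all free triples are edges of $J$.
\end{lemma}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with absorbers in the style of \cite{PRRRSS}.

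\begin{proof}
Let $1/m\ll\zeta,\eps_0\ll\beta\ll1$. Let $F$ consist of the edges of $J$ that contain a rich pair.

\begin{claim}\label{c:connect}
There is an absolute constant $\delta>0$ such that any two disjoint rich pairs, each in either order, are the first and last pairs of a path of $J$ with at most $30$ other vertices. These vertices can be chosen outside any given set of size $\delta m$.
\end{claim}

\begin{proof}
We first extend a rich pair $v'v$. Fix a set $D$ of $\lfloor0.49|B|\rfloor$ of its neighbors. Choose at random $c\in B$, $y$ in the class of $v'$, and $z$ in the class of $v$. The triple $vcy$ is a non-edge with probability $\lambda(v)$. For fixed $y,z$, the probability that $c\in D$ while $yz$ is not rich or $cyz$ is not an edge is at most $\lambda(yz)$. The average of this bound over $z$ is $\lambda(y)$, which is at most $0.45-\lambda(v)$ if $y$ is adjacent to $v$. Hence, with probability at least $|D|/|B|-0.45>0.03$, all consecutive triples of $v'vcyz$ are edges and $yz$ is rich.

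Suppose that the given pairs are $ab$ and $a'b'$, both in the order $A,B$. By the above, a positive proportion of choices give extensions $abc_1a_1b_1$ and $a_2b_2c_2a'b'$ with $a_1b_1$ and $a_2b_2$ rich. Since $J$ is dense, $\lambda(a_1)+\lambda(a_2)\le0.45$ or $\lambda(b_1)+\lambda(b_2)\le0.45$. One of these alternatives holds for at least half of the choices.

In the first, (D1) gives at least $0.08|B|$ vertices $b^*$ with $a_1b^*$ and $a_2b^*$ rich. Any two rich pairs have at least $0.02|B|$ common neighbors. So for $\Omega(m^{10})$ choices of the ten new vertices, all consecutive triples of
\[
ab\ c_1\ a_1b_1\ c_3\ a_1b^*\ c_4\ a_2b^*\ c_5\ a_2b_2\ c_2\ a'b'
\]
are edges. In the second alternative we use rich pairs $a^*b_1$, $a^*b_2$ in place of $a_1b^*$, $a_2b^*$. Blowing up, we obtain $\Omega(m^{13})$ connecting paths with $13$ inner vertices. One of them avoids the given set if $\delta$ is small. Reversal handles two pairs in the order $B,A$.

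By (D1) and (D3), there are $\Omega(m^3)$ edges $abc$ in which $a\in A$ is strong and both $ab$ and $ac$ are rich. They give $\Omega(m^3)$ paths of type $BAB$ and, by blowing up, $\Omega(m^4)$ paths of type $ABBA$, all with rich end pairs. One such path and two connections as above join pairs given in opposite orders.
\end{proof}

An \emph{absorber} for a triple of type $ABB$ consists of seven disjoint paths of $J$, with rich end pairs and $53$ vertices in total. We require that these vertices and the triple can together be partitioned into seven paths of $J$ with the same ordered end pairs.

\begin{claim}\label{c:absorb}
Every triple $v_1v_2v_3$ of type $ABB$ has $\Omega(m^{53})$ absorbers.
\end{claim}

\begin{proof}
Choose an edge $x_1x_2x_3$ with $x_1\in A$ and $x_1x_2$ rich. For each $i$ choose a strong vertex $u_i$ in the class of $v_i$. By (D1) and (D2), for a proportion at least $0.06$ of the pairs $(y_i,z_i)$, the pair $u_iy_i$ is rich and both $u_iy_iz_i$ and $v_iy_iz_i$ are edges. Choose $(y_i',z_i')$ in the same way, with $x_i$ in place of $v_i$. There are $\Omega(m^{18})$ choices in all. Blow them up with five copies of each vertex, and distinguish one copy $\bar x_i$ of $x_i$ and one copy $\bar u_i$ of $u_i$.

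The blow-up of an edge $abc$ with $ab$ rich contains a path $abcabcab$ on distinct copies. Its end pairs are rich, and its positions $3,4,5$ hold one copy of each vertex. Using this pattern, we form the following disjoint paths.
\begin{itemize}
\item $P_i$ comes from $u_iy_iz_i$ and has $\bar u_i$ in one of the positions $3,4,5$.
\item $P_i'$ comes from $u_iy_i'z_i'$, but has $\bar x_i$ instead of the copy of $u_i$ in those positions.
\item $P_0$ comes from $x_1x_2x_3$ by putting $\bar x_1,\bar x_2,\bar x_3$ in those positions and then deleting them.
\end{itemize}
To absorb the triple, replace $\bar u_i$ by $v_i$ in $P_i$, replace $\bar x_i$ by $\bar u_i$ in $P'_i$, and return $\bar x_1,\bar x_2,\bar x_3$ to $P_0$.
\end{proof}

Select each $53$-tuple of vertices of $J$ independently with probability $\beta m^{-52}$. By the inequalities of Chernoff and Markov, the following hold with positive probability: $O(\beta m)$ tuples are selected, $O(\beta^2m)$ pairs of them intersect, $O(\eps_0\beta m)$ of them meet $V(\mathcal Q)$, and every triple has $\Omega(\beta m)$ selected absorbers. After deletions we have $O(\beta m)$ disjoint absorbers avoiding $V(\mathcal Q)$, including at least $\beta^2m$ for each triple. By Claim \ref{c:connect}, join all their paths and all blocks of $\mathcal Q$ into one sequence $P$. It uses $O(\beta m)$ vertices of $A\cup B$.

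Any two disjoint ordered rich pairs have $\Omega(m)$ connections whose interiors are disjoint and avoid $P$. Put each vertex of $(A\cup B)\setminus V(P)$ into a set $Z$ independently with probability $\zeta$. By Chernoff's inequality, we may fix $Z$ so that $|Z|\le5\zeta m$ and any two such pairs have at least $\zeta^{31}m$ connections with disjoint interiors in $Z$. Let $V'=(A\cup B)\setminus(V(P)\cup Z)$.

Define $\omega$ to be $-2$ on $A$, $1$ on $B$ and $0$ elsewhere. Let $C$ be any cyclic sequence of distinct vertices of $A\cup B\cup V(\mathcal Q)$ that contains all blocks as intervals and whose free triples have type $ABB$. Then $3\omega(V(C))$ is the total weight of the consecutive triples of the blocks, so it does not depend on $C$. Comparing with the arrangement in the hypothesis, we get
\begin{equation}\label{e:balance}
\omega\big((A\cup B)\setminus V(C)\big)=0 .
\end{equation}
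One more connection would close $P$ into such a sequence. Hence $\omega(V')=O(\zeta m)$.

\begin{claim}\label{c:cover}
Boundedly many disjoint paths of $J[V']$ with rich end pairs cover all but $O(\zeta m)$ vertices of $V'$.
\end{claim}

\begin{proof}
Apply Lemma \ref{l:cover} to $F[V']$ with parameter $\zeta^2$, obtaining $F'$. Discard the $O(\zeta m)$ vertices that lie in more than $\zeta m^2$ deleted edges. Discard $O(\zeta m)$ more, to leave $A'\subseteq A$ and $B'\subseteq B$ with $|B'|=2|A'|=2k$. These sets omit only $O(\beta m)$ vertices of $J$.

Suppose that $F'[A'\cup B']$ has no perfect fractional matching, and take $w$ from Fact \ref{f:farkas}. List $A'$ as $a_1,\dots,a_k$ and $B'$ as $b_1,\dots,b_{2k}$ by nondecreasing weight. The triples $a_ib_{k+1-i}b_{2k+1-i}$ partition $A'\cup B'$, so one of them has negative weight. For its index $i$, let
\[
X=\{a_1,\dots,a_i\},\quad Y=\{b_1,\dots,b_{k+1-i}\},\quad Y'=\{b_{k+2-i},\dots,b_{2k+1-i}\},
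\]
and put $\xi=i/k$ and $\theta=(1-\xi)/2$. Up to $O(\beta)$, the proportions of $X,Y,Y'$ in their classes are $\xi,\theta,1/2$. Every edge of $F$ of type $XYY$ or $XYY'$ has negative weight, so it was deleted.

A rich pair of type $XY$ has at least $0.005|B|$ neighbors in $Y\cup Y'$, and each gives a deleted edge. So every vertex lies in $O(\zeta m)$ such pairs. In particular,
\[
\lambda(b)\ge0.49\xi-O(\beta)\qquad(b\in Y).
\]
Similarly, for $a\in X$ the vertices of $Y$ contribute at least $0.49\theta-O(\beta)$ to $\lambda(a)$. Now let $b\in Y'$. If $ab$ is not rich, then $\lambda(ab)>0.49\ge0.98\theta$. If $ab$ is rich, then each of its neighbors in $Y$ gives a deleted edge through $a$. Thus $Y'$ also contributes at least $0.49\theta-O(\beta)$, and
\[
\lambda(a)\ge0.49(1-\xi)-O(\beta)\qquad(a\in X).
\]
As $J$ is dense, no vertex of $X$ is adjacent to a vertex of $Y$. For $b\in Y$ this gives $0.45\ge\lambda(b)\ge\xi-O(\beta)$, so $\theta\ge0.27$. For $a\in X$ it then gives $\lambda(a)\ge1-0.73^2-O(\beta)>0.45$, a contradiction.

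Lemma \ref{l:cover} therefore gives boundedly many paths of $F$ covering all but $O(\zeta m)$ vertices of $V'$. Discard those with fewer than ten vertices. An edge of $F$ appearing in the order $B,A,B$ contains a rich pair of consecutive vertices. So deleting at most three vertices at each end makes the end pairs rich.
\end{proof}

Join $P$ and the paths of Claim \ref{c:cover} cyclically through $Z$. By \eqref{e:balance}, the $O(\zeta m)$ uncovered vertices split into triples of type $ABB$. Absorbing them with distinct absorbers gives the required arrangement.
\end{proof}

Since $\eps_0$ is absolute, we may assume from now on that $\eps\ll\eps_0$.

\section{Proof of Lemma \ref{l:large}}

Here $\alpha\ge|W|>n/5$, so $x=1/5$ and $\sigma\ge256/225-O(1/n)$. Let $A=W$ and $B=V(H)\setminus W$. Then $j=|B|-2|A|$ satisfies $0\le j\le3\eps n$. The edges meeting $W$ form an $(A,B)$-graph $J$. It has no isolated vertex, because $d(b)>5/9>(|B|/n)^2$ for $b\in B$.

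For $b\in B$, let $\lambda'(b)$ be the proportion of pairs $(c,c')\in B^2$ for which $bcc'$ is not an edge of $H$. For adjacent $a\in A$ and $b\in B$ we have
\[
\sigma\le d(a)+d(b)=\tfrac49\big(3-\lambda(a)-\lambda(b)-\lambda'(b)\big)+O(\eps).
\]
Therefore $\lambda(a)+\lambda(b)+\lambda'(b)\le0.44+O(\eps)$. So $J$ is dense, and $\lambda'(b)\le0.45-\lambda(b)$ for every $b\in B$.

Let $b\in B$ be strong, and choose $a,a'\in A$ and $c,c'\in B$ at random. By (D2), the probability that $ab$ and $a'b$ are rich and that $abc$, $a'bc'$ and $cbc'$ are edges of $H$ is at least
\[
(1-\lambda(b)/0.49)^2+\lambda(b)-0.45\ge0.05,
\]
since the left side decreases for $\lambda(b)\in[0,0.24]$. By (D3) and Fact \ref{f:blow}, $H$ has $\Omega(n^7)$ paths $b'acbc'a'b''$ of type $BABBBAB$ with rich end pairs. Greedily choose $j$ disjoint ones as the blocks of $\mathcal Q$.

There remain $|A|-2j$ vertices of $A$ and $2(|A|-2j)$ vertices of $B$. List the blocks one after another, followed by the remaining vertices in groups $BAB$. All free triples of this arrangement have type $ABB$, so Lemma \ref{l:ABB} gives a Hamilton cycle of $H$. \qed

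\section{Proof of Lemma \ref{l:ext}}

Let $\eps\ll\eta\ll1$ and $\tau=1/3+x$, and recall that $1/6\le x\le1/5$. Define
\[
R=\{v:d(v)\le\tau^2+2\eps\},\qquad T=N(R),\qquad S=V(H)\setminus(R\cup T),
\]
and let $r=|R|$, $t=|T|$, $s=|S|$. The set $R$ is independent and contains $V_1$, so $r\ge(x-\eps)n$. By \eqref{e:sigma}, every $u\in T$ has $d(u)\ge(1-x)^2+2x\tau-3\eps$. Hence $T\cap V_2=\emptyset$ and $t\le(\tau+\eps)n$.

Let $K$ be the copy of $K_{n,r,t}$ with these classes. Every edge of $H$ lies in $K$ or inside $S$. Therefore
\begin{equation}\label{e:f}
\tfrac12(\phi(x)-\eps)n^2\le\sigma_2(H)\le f(r,t)\le\tfrac12(s^2+2tn).
\end{equation}
We have $s\le(1-x+\eps)n-t$. The function $z\mapsto(1-x+\eps-z)^2+2z$ has derivative at least $0.3$ for $z\ge0$, and its value at $\tau$ is $\phi(x)+O(\eps)$. So \eqref{e:f} gives, in turn,
\[
t=(\tau+O(\eps))n,\qquad s=(2/3-2x+O(\eps))n,\qquad r=(x+O(\eps))n.
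\]

Call an edge of $K$ \emph{missing} if it is not in $H$. Every vertex of $R\cup T$ belongs to an adjacent $RT$ pair, so it lies in $O(\eps n^2)$ missing edges. As every edge of $K$ meets $T$, only $O(\eps n^3)$ edges are missing. Let $S_0$ be the set of vertices of $S$ lying in more than $n^2/1000$ missing edges. Call a pair \emph{full} if it lies in at most $n/1000$ missing edges. Then $|S_0|=O(\eps n)$, and all but $O(\eps n^2)$ pairs are full.

Each $v\in S$ has $d(v)>(t/n)^2$, so it is adjacent to some $u\in S$. Since $d(u)\le(1-r/n)^2$, we get $d(v)\ge\tau^2+2x\tau-O(\eps)$. Also $2x\tau-(2/3-2x)^2\ge1/18$. It follows that
\begin{equation}\label{e:SST}
\text{every $v\in S$ lies in at least $n^2/40$ edges of type $SST$.}
\end{equation}

A \emph{piece} is a path of $H[S\cup T]$ on five to seven vertices such that each end pair is full and has one vertex in $T$ and one in $S\setminus S_0$. Its \emph{surplus} is its number of edges of type $SSS$ minus its number of edges of type $STT$. None of our pieces will have an edge of type $TTT$. Call $v\in S$ \emph{big} if it has degree at least $\eta n^2$ in $H[S]$.

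\begin{claim}\label{c:pieces}
Each of the following can be found avoiding any given $O(\eps n)$ other vertices:
\begin{itemize}
\item[(a)] a piece of type $STSTS$, which has surplus $-1$;
\item[(b)] for any $v\in S$, a piece of type $TSSTS$ with middle vertex $v$, which has surplus $0$;
\item[(c)] for any big $v$, a piece of type $TSSSSST$ with middle vertex $v$, which has surplus $3$;
\item[(d)] a path of type $TRTTSST$ that avoids $S_0$ and has full end pairs.
\end{itemize}
\end{claim}

\begin{proof}
Choose the vertices other than $v$ at random from the prescribed classes. In (b) and (c), the three edges through $v$ correspond to a three-edge path in the link of $v$. By \eqref{e:SST}, the definition of big and Fact \ref{f:blow}, they are all present with probability at least $\eta^4$. Every other requirement fails with probability $O(\eps)$.
\end{proof}

Put $i=t_r-t$ and $j=j_0+3i$, so that $|j|=O(\eps n)$. Explicitly,
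\begin{equation}\label{e:j}
j=n-3(t-r)+2\ \text{ in the cycle case},\qquad j=n-3(t-r)-2\ \text{ in the path case}.
\end{equation}

\begin{claim}\label{c:surplus}
There are $O(\eps n)$ disjoint pieces that cover $S_0$ and have total surplus $j$.
\end{claim}

\begin{proof}
By Claim \ref{c:pieces}(a) and (b), it suffices to find $O(\eps n)$ disjoint pieces of total surplus at least $j$. So assume that $j>0$, which means that $i\ge0$. By Claim \ref{c:pieces}(c) we may also assume that the number of big vertices is $i-k$ for some $k\ge0$. Let $S'$ be the set of the other vertices of $S$, and put $s'=|S'|=s_r+k$ and $G=H[S']$. By Claim \ref{c:pieces}(c) again, it is enough to find surplus at least $j_0+3k$ inside $S'\cup T$.

The set $R$ together with any vertex of $S$ is independent, so $r\le\alpha-1$ and \eqref{e:hyp} applies. Since $\sigma_2(H)\le f(r,t)\le f(r,t_r)$, we obtain
\begin{equation}\label{e:g}
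\sigma_2(H)>2g(r,t_r)+c_r.
\end{equation}
In particular $\psi(x)\le\phi(x)+O(\eps)$, so $x=1/5-O(\eps)$. Hence $t\ge0.53n$ and $0.26n\le s_r\le s'\le0.27n$.

A vertex $v\in S'$ lying in $\mu$ missing edges has degree at most $g(r,t_r)+\eta n^2-\mu$. By \eqref{e:SST} it is adjacent to another vertex of $S'$, so \eqref{e:g} gives $\mu\le2\eta n^2$. Thus $v\notin S_0$, and $v$ lies in only $O(\eta n)$ pairs that are not full.

Call a pair in $S'$ \emph{good} if it has at least $n/100$ neighbors in $T$, and \emph{bad} otherwise. Consider a path of $G$ with at most three edges and good end pairs. By the previous paragraph, adding a vertex of $T$ at each end extends it to a piece, and there are $\Omega(n)$ choices at each end. The surplus of this piece is the number of edges of the path. So we need only find disjoint such paths with at least $j_0+3k$ edges in total.

Let $b$ be the number of bad pairs, and $b(v)$ the number containing $v$. For $v\in S'$ put $\ex(v)=\deg_H(v)-g(r,t_r)$. We have
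\[
\deg_H(v)\le\binom{n-r-1}2-\binom{s'-1}2+\deg_G(v)-0.52\,n\,b(v),
\]
and therefore
\begin{equation}\label{e:exc}
\ex(v)\le\deg_G(v)-0.52\,n\,b(v)-kn/4.
\end{equation}
By \eqref{e:g}, $\ex(u)+\ex(v)>c_r\ge0$ whenever $u,v\in S'$ are adjacent in $H$. These adjacent pairs form a graph of minimum degree $s'-O(\eta n)$, which has a Hamilton cycle by Dirac's theorem. Summing along that cycle gives $\sum_{v\in S'}\ex(v)>0$.

Let $G'$ consist of the edges of $G$ that contain no bad pair. Then $|E(G)|\le|E(G')|+bs'$, and summing \eqref{e:exc} yields
\begin{equation}\label{e:count}
3|E(G')|>0.2\,nb+kn^2/16.
\end{equation}
The degrees of $G'$ are less than $\eta n^2$. So if $k\ge1$, then $G'$ has a matching with at least $k/(144\eta)\ge j_0+3k$ edges, and we are done.

Now let $k=0$, and suppose that the required paths do not exist. Then no link of $G$ has a three-edge path made of good pairs, so each link contains at most $s'$ good pairs. Hence $\deg_{G'}(v)\le s'$ and $\deg_G(v)\le s'+b$ for all $v$. Also $G'$ has no three disjoint edges, so $|E(G')|\le6s'$. By \eqref{e:count} we get $b\le24$, and so $|E(G)|\le30s'$.

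If $b(v)\ge1$ for some $v$, then $\ex(v)\le-0.2n$ by \eqref{e:exc}. Each of the at least $s'/2$ vertices $u\in S'$ adjacent to $v$ in $H$ then has $\deg_G(u)\ge\ex(u)>0.2n$. This contradicts $|E(G)|\le30s'$. So every pair in $S'$ is good, and in particular adjacent in $H$. It follows that $\deg_G(u)+\deg_G(v)>c_r$ for all distinct $u,v\in S'$. Since $s'=s_r$, Lemma \ref{l:forest} gives a $j_0$-forest in $G$, a contradiction.
\end{proof}

Fix the pieces of Claim \ref{c:surplus}. Take paths $Q_1,Q_2$ as in Claim \ref{c:pieces}(d), disjoint from each other and from the pieces. Choose $T_1\subseteq T$ of size $2r-2$ that contains the first vertices of $Q_1$ and $Q_2$, but no other vertex of these paths or of the pieces. Put $T_2=T\setminus T_1$, so that $|T_2|\ge0.13n$. Let $J_1$ and $J_2$ be the $(R,T_1)$-graph and the $(T_2,S\setminus S_0)$-graph formed by the corresponding edges of $H$. In both, every vertex has $\lambda(v)\le0.1$, and every full pair between the two classes is rich. In particular both are dense.

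The sequence $Q_1$ followed by the reverse of $Q_2$ is a block for $J_1$. Follow it by the remaining vertices of $J_1$ in $r-2$ groups $TRT$. This arrangement satisfies the hypothesis of Lemma \ref{l:ABB}. Cutting the resulting arrangement in the middle of the block, we obtain a path $P$ of $H$ of type
\[
TSS\,(TTR)^r\,TT\,SST
\]
that covers $R\cup T_1$. In the path case, delete the fourth and fifth vertices from the sequence $P$; both lie in $T_2$.

Now regard $P$ and the pieces as blocks for $J_2$. Place them in a cyclic order. At each junction insert zero, one or two unused vertices of $S$, so that all free triples have type $TSS$. Give $R,S,T$ the weights $-4,-1,2$ as in Section \ref{s:sharp}. The consecutive triples of the pieces have total weight $-3j$. Those of $P$ have total weight $6$ in the cycle case and $-6$ in the path case. By \eqref{e:j}, the vertices used so far have weight $3(t-r)-n$, which is the weight of $V(H)$. So the unused vertices, which all belong to $J_2$, split into triples of type $TSS$. We insert them at one junction, continuing the periodic pattern.

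Lemma \ref{l:ABB} now gives an arrangement of $V(H)$ whose free triples are edges. In the cycle case it is a Hamilton cycle. In the path case, cutting it between the third and fourth vertices of $P$ gives a Hamilton path. \qed

\section{Proof of Lemma \ref{l:non}}

Let $1/n\ll1/m\ll\eta\ll\eps$, and put $\sigma'=\sigma-2\eta>10/9$. For a 3-graph $G$ of order $3m$, let $W(G)=\{v:d(v)<\sigma'/2\}$. Call $G$ \emph{admissible} if it has no isolated vertex, $|W(G)|<m$, and $d(u)+d(v)\ge\sigma'$ for all adjacent $u,v$. We first study admissible 3-graphs, and then apply Theorem \ref{t:LS}.

Let $G$ be admissible, with vertex set $V$. The set $W(G)$ is independent, and we put $U=V\setminus W(G)$. Write $\|X\|=|X|/|V|$ for $X\subseteq V$, and $\|L\|=|L|/|V|^2$ for $L\subseteq V^2$. Let $L_v$ be the link of $v$, viewed as a set of ordered pairs, so that $\|L_v\|=d(v)$. As in \cite{CM,RRRSS}, we consider the largest component $C_u$ of the link of each $u\in U$.

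\begin{claim}\label{c:component}
The edges $\{u\}\cup e$, with $u\in U$ and $e\in E(C_u)$, all lie in one tight component $F(G)$. These components satisfy \textup{(F1)}, \textup{(F3)} and \textup{(F4)}.
\end{claim}

\begin{proof}
Let $u\in U$ and $z=\|V(C_u)\|$. Since $5/9<d(u)\le z$ and $d(u)\le z^2+(1-z)^2$, we have $z>2/3$. The ordered edges of $C_u$ have measure greater than $5/9-(1-z)^2\ge\max\{4/9,z^2/2\}$. In particular $C_u$ is not bipartite.

Suppose that $C_u$ and $C_v$ have no common edge. Let $p,p_1,p_2,q$ be the measures of the sets of vertices lying in both, only in $C_u$, only in $C_v$, and in neither. Then $p_1,p_2,q<1/3<p$. A pair in both links lies inside one of the last three sets. A pair joining the first set to the fourth, or the second to the third, lies in neither link. Thus
\[
d(u)+d(v)\le1+(p_1-p_2)^2+q^2-2pq\le10/9,
\]
a contradiction. This proves the existence of $F=F(G)$.

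Call a pair \emph{red} if it lies in an edge of $F$. An edge of $G$ containing a red pair belongs to $F$. For $v\in V$, let $P_v$ be the set of $y$ with $vy$ red, let $Q_v=V\setminus P_v$, and let $L_v^*$ be the link of $v$ in $F$. Then $L_v^*$ consists of the red pairs of $L_v$, and
\[
L_v^*\subseteq P_v^2,\qquad L_v\setminus L_v^*\subseteq Q_v^2,\qquad \|Q_u\|<1/3\ \text{ for }u\in U.
\]
A pair in $L_u\cap L_v$ lies inside $P_u\cap P_v$ or inside $Q_u\cap Q_v$, and a pair joining these two sets lies in neither link. So $d(u)+d(v)\le1+(\|P_u\cap P_v\|-\|Q_u\cap Q_v\|)^2$. Consequently
\begin{equation}\label{e:common}
\|P_u\cap P_v\|>1/3\qquad\text{whenever $u\in U$ and $d(u)+d(v)\ge\sigma'$.}
\end{equation}
Every vertex lies in $U$ or is adjacent to a vertex of $U$, so (F1) follows.

We have $\|U\|>2/3$, and each $C_u$ omits less than a third of $V$. So fewer than half of the pairs $(u,u')\in U^2$ have $u'\notin V(C_u)$. Hence there are $u,u'\in U$ with $u'\in V(C_u)$ and $u\in V(C_{u'})$. Take a closed walk $u'y_1\dots y_{2k}u'$ of odd length in the graph $C_u$. The sequence
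\[
u'u\ y_1y_2u\ y_3y_4u\ \cdots\ y_{2k-1}y_{2k}u\ u'
\]
leads in $F$ from $u'u$ to $uu'$ in $3k+1$ steps. By symmetry we can return in a number of steps congruent to $1$ modulo $3$. Going round twice gives (F3).

Finally, let $G,G'$ be admissible and related as in (F4). Choose a common vertex $u$ outside $W(G)\cup W(G')$. In $G$, the component $C_u$ has more than $\frac49|V|^2$ ordered edges, and at most $2|V|$ of them are lost in $G'$. In $G'$, fewer than $\frac19|V|^2$ ordered edges of the link of $u$ lie outside its largest component. So $F(G)$ and $F(G')$ share an edge.
\end{proof}

\begin{claim}\label{c:frac}
If $F=F(G)$ has no perfect fractional matching, then there is $X\subseteq W(G)$ such that, with $\xi=\|X\|$,
\[
\|N(X)\|\le1/3+\xi\qquad\text{and}\qquad\sigma'\le\min\{\phi(\xi),\psi(\xi)\}.
\]
\end{claim}

\begin{proof}
Take $w$ from Fact \ref{f:farkas}, and identify $V$ with $[3m]=\{1,\dots,3m\}$ so that $w$ is nondecreasing. Let $r\ge0$ be largest with $[r]\subseteq W(G)$. Then $r<m$ and $r+1\in U$. Suppose that a nonempty $X\subseteq W(G)$ has $\|X\|=z$ and $\|N(X)\|\le z'$. Bounding the degrees of a vertex of $X$ and of a vertex adjacent to it gives
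\begin{equation}\label{e:hall}
\sigma'\le z'^2+(1-z)^2+2zz'.
\end{equation}

\begin{subclaim}\label{s:one}
Let $1\le i\le r$ and $1\le\ell\le m$. If $\{i,\,3m+1-\ell-i,\,3m+1-i\}$ has negative weight, then $N([i])$ lies among the last $\ell+i$ vertices.
\end{subclaim}

\begin{proof}
Split $V$ into consecutive intervals $X,Y,Z,T$ of sizes $i$, $3m-\ell-2i$, $\ell$, $i$. Suppose that $v\in X$ is adjacent to $u\in Y$; then $u\in U$. The set $X$ is independent, and $F$ has no edge of type $XYY$ or $XYZ$. Hence
\[
L_u^*\subseteq A_u:=(V\setminus X)^2\cup(X\times T)\cup(T\times X),\qquad
L_v^*\subseteq A_v:=(Z\cup T)^2\cup(Y\times T)\cup(T\times Y).
\]
Direct calculation gives
\begin{equation}\label{e:red1}
\|L_u^*\|+\|L_v^*\|\le\|A_u\|+\|A_v\|=1+\|Z\|^2\le10/9.
\end{equation}

To include the edges outside $F$, consider the function $D=1_{L_u}+1_{L_v}-1_{A_u}-1_{A_v}$ on $V^2$. Since $L_v\subseteq(V\setminus X)^2\subseteq A_u$, we have $D\le1$. A pair with $D=1$ lies in $L_u$ and is not red, so it lies in $Q_u^2\setminus X^2$. With $Q=Q_u\setminus X$, such pairs have measure at most $2\|Q\|\|Q_u\|$.

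On the other hand, $P=P_u\cap P_v$ avoids $X$. A pair joining $Q$ to $P$ lies in $A_u\setminus L_u$, and if it lies in $L_v$, then it lies in $L_v^*\subseteq A_v$. So $D\le-1$ on a set of measure $2\|Q\|\|P\|$. By \eqref{e:common}, $\|P\|>1/3>\|Q_u\|$. Thus the average of $D$ is at most $0$, and $d(u)+d(v)\le10/9$, a contradiction.
\end{proof}

\begin{subclaim}\label{s:two}
For $r<i\le m$, the triple $\{i,\,2m+1-i,\,2m+i-r\}$ has nonnegative weight.
\end{subclaim}

\begin{proof}
Suppose not. Let $u=r+1$. Let $v$ be a vertex of $[r]$ adjacent to $u$ if there is one, and let $v=u$ otherwise. In either case $d(u)+d(v)\ge\sigma'$, and $v$ is adjacent to no vertex of $[r]$.

Let $Y=[2m-i]$, and let $T$ consist of the last $m+r-i$ vertices. Put $\rho=r/(3m)$, $t=\|T\|\in[\rho,1/3]$ and $y=\|Y\|=1/3-\rho+t\in[1/3,2/3]$. Both $L_u^*$ and $L_v^*$ lie in
\[
A=(V\setminus Y)^2\cup(Y\times T)\cup(T\times Y).
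\]
The set $A$ is closed under increasing a coordinate. So if $\|V\setminus P\|=z\le y$, then
\[
\|A\cap P^2\|\le\Lambda(z):=(1-y)^2+2(y-z)t\le(1-z)^2 .
\]
After substituting for $y$, both $\Lambda(0)$ and $\Lambda(\rho)=\Lambda(0)-2\rho t$ are convex in $t$. At $t=\rho$ and $t=1/3$, the values of $\Lambda(0)$ are $4/9+2\rho/3$ and $5/9+\rho^2$. Checking these two endpoints, we find
\begin{equation}\label{e:red2}
\|L_u^*\|\le\Lambda(0)\le5/9+\rho^2,\qquad\|L_v^*\|\le\Lambda(\rho)\le5/9-\rho^2.
\end{equation}

We show that the outer bounds hold for the whole links. For $z=\|Q_u\|\in[0,1/3]$, convexity gives
\[
d(u)\le z^2+\Lambda(z)\le\max\{\Lambda(0),\,1/9+4/9\}\le5/9+\rho^2.
\]
Next let $z=\|Q_v\|$, so that $\rho\le z<2/3$ by \eqref{e:common}. If $z\ge y$, then
\[
d(v)\le(z-\rho)^2+(1-z)^2\le z^2+(1-z)^2-\rho^2\le5/9-\rho^2.
\]
If $z\le y$, then $d(v)\le(z-\rho)^2+\Lambda(z)$. This bound is convex in $z$, and we have just seen that it is at most $5/9-\rho^2$ at $z=\rho$ and at $z=y$. Therefore $d(u)+d(v)\le10/9$, a contradiction.
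\end{proof}

The triples
\begin{equation}\label{e:partition}
\{i,\,2m+1-i,\,3m+1-i\}\quad(1\le i\le r),\qquad\{i,\,2m+1-i,\,2m+i-r\}\quad(r<i\le m)
\end{equation}
partition $V$, so one of them has negative weight. By the two subclaims, there is $1\le k\le r$ with $N([k])\cap[2m-k]=\emptyset$. Choose the largest such $k$, and let $X=[k]$ and $\xi=\|X\|$. Then $\|N(X)\|\le1/3+\xi$, and \eqref{e:hall} gives $\sigma'\le\phi(\xi)$. It remains to prove that $\sigma'\le\psi(\xi)$, and for this we may assume that $\xi>1/5$.

The vertex $r+1$ is not in $N(X)$. So $5/9<d(r+1)\le(1-\xi)^2$, and $\xi<0.26$. Let $T$ consist of the last $2k$ vertices. We claim that $w(X\cup T)\ge0$. Otherwise one of the triples $\{i,3m+1-k-i,3m+1-i\}$ with $i\le k$ has negative weight. Subclaim \ref{s:one} and \eqref{e:hall} then give, for some $z\in[0,\xi]$,
\[
\sigma'\le(\xi+z)^2+(1-z)^2+2z(\xi+z)\le\max\{1+\xi^2,\ 1-2\xi+9\xi^2\}<10/9,
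\]
which is false.

So the interval $I=V\setminus(X\cup T)$ has negative weight. Partition it as in \eqref{e:partition}, with $m-k$ and $r-k$ in place of $m$ and $r$, and take a triple of negative weight. Let $i$ be its smallest vertex, in the original labeling.
\begin{itemize}
\item If $i\le r$, then by the maximality of $k$ some $v\le i$ is adjacent to some $u\le2m-i$. Necessarily $v>k$ and $u>r$. So, relative to $I$, the vertices $v$ and $u$ lie in the first and second intervals of Subclaim \ref{s:one}.
\item If $i>r$, choose $u=r+1$ and $v$ as in Subclaim \ref{s:two}. Here $v>k$, because $u\notin N(X)$.
\end{itemize}
The proofs of \eqref{e:red1} and \eqref{e:red2} use only the weights and the absence of certain adjacencies, so they apply to $F[I]$. In both cases we thus have $u,v\in I\setminus N(X)$ with $u\in U$, $d(u)+d(v)\ge\sigma'$ and
\begin{equation}\label{e:inside}
\|L_u^*\cap I^2\|+\|L_v^*\cap I^2\|\le\tfrac{10}9(1-3\xi)^2 .
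\end{equation}

Let $y\in\{u,v\}$ and $q=\|Q_y\setminus X\|$. Both links avoid $X$, no pair of $L_y$ joins $Q_y$ to $P_y$, and $\|P_y\|>1/3$ by \eqref{e:common}. Hence $10/9<2(1-\xi)^2-2q/3$, which gives $q<57/225<4\xi/3$. Inside $I^2$, the set $L_y\setminus L_y^*$ has measure at most $q^2$. Outside $I^2$, the link $L_y$ omits all pairs joining $Q_y\setminus X$ to $T\cap P_y$, and $\|T\cap P_y\|\ge2\xi-q$. Therefore
\begin{align*}
d(y)&\le\|L_y^*\cap I^2\|+q^2+(1-\xi)^2-(1-3\xi)^2-2q(2\xi-q)\\
&\le\|L_y^*\cap I^2\|+(1-\xi)^2-(1-3\xi)^2 .
\end{align*}
Adding these bounds for $u$ and $v$ and using \eqref{e:inside}, we obtain $\sigma'\le\psi(\xi)$.
\end{proof}

We return to $H$. Let $\mathcal P$ be the family of admissible $G$ for which $F(G)$ has a perfect fractional matching. By Claim \ref{c:component}, it satisfies (F1)--(F4). Fix six vertices of $H$, and let $G$ be induced by a random $3m$-set containing them. With probability at least $1-(3m)^{-2}$, the following hold:
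\begin{itemize}
\item $|d_G(v)-d_H(v)|\le\eta$ for every $v\in V(G)$;
\item for each of $W,V_1,V_2$, its proportions in $V(G)$ and in $V(H)$ differ by at most $\eta$.
\end{itemize}
To see this, sample the other $3m-6$ vertices independently. A repetition has probability $O(m^2/n)$. Changing one sampled vertex other than $v$ changes $d_G(v)$ and each proportion by $O(1/m)$. So by the bounded differences inequality, the total failure probability is $O(m^2/n)+O(m)e^{-\Omega(\eta^2m)}$.

Consider any such $G$. It has no isolated vertex, since $d_H(v)\ge\sigma-1>1/9$ for every $v$. Moreover $W(G)\subseteq W$, so $\|W(G)\|\le\min\{\alpha/n,1/3-\eps\}+\eta$. Thus $G$ is admissible.

Suppose that $G\notin\mathcal P$, and take $X$ and $\xi$ from Claim \ref{c:frac}. Then $\xi\le\alpha/n+\eta$, and by \eqref{e:sigma},
\[
\min\{\phi(\xi),\psi(\xi)\}\ge\max\{10/9+\gamma,\ \phi(x)-3\eta\}.
\]
We have $\phi\le10/9$ on $[0,1/6]$ and $2/3\le\phi'\le2$ on $[1/6,1/3]$. Hence $\xi\ge1/6+\gamma/2$, so $x\ge1/6$ and $\xi\ge x-5\eta$. Also $\xi\le x+3\eta$. This is immediate if $x=\alpha/n$, and if $x=1/5$ it follows from $\psi(1/5)=\phi(1/5)$ and $\psi'<-1$ on $[1/5,1/3]$.

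Every $v\in X$ has $d_G(v)\le(1/3+\xi)^2$, so $X\subseteq V_1$. Every vertex $v$ of $G$ outside $N(X)$ has $d_G(v)\le(1-\xi)^2$, so it lies in $V_2$. Therefore $|V_1|\ge(\xi-\eta)n$ and $|V_2|\ge(2/3-\xi-\eta)n$. This means that $H$ is extremal, contrary to assumption.

So $G\in\mathcal P$, and Theorem \ref{t:LS} gives a Hamilton cycle of $H$. This proves Lemma \ref{l:non}, and with it Theorems \ref{t:path}, \ref{t:cycle} and \ref{t:general}. \qed

\end{document}
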